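\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\edges}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\Delta^{\circ}}
\DeclareMathOperator{\prob}{\mathbf{P}}
\DeclareMathOperator{\ex}{\mathbf{E}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Noisy Traffic in Networks:\\ Entropy, Time Averages and a Short Proof of Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider networks whose users adjust their traffic by the replicator dynamics while their delays are perturbed by white noise. Mertikopoulos and Moustakas showed that, if the network has no redundancy and learning is slow enough, the traffic flow is recurrent and its law converges to an invariant measure concentrated around an interior Wardrop equilibrium. We give a short proof of this theorem which uses neither hitting times nor the recurrence theory of elliptic diffusions. One application of It\^o's formula bounds the time-averaged distance from equilibrium, and the other assertions follow from this bound and a change of measure. The argument allows faster learning and more than halves the original concentration bound.
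\end{abstract}

\section{Introduction}

The users of a congested network rarely know enough about it to compute an equilibrium in the sense of \citet{Wa52}. What they can do is watch their own delays and move traffic towards the routes that perform better than average. This rule is the replicator dynamics, and its ability to lead users to equilibrium was studied by \citet{Sa01} and \citet{FV04}.

When the delays are noisy, an equilibrium that splits traffic between several routes is no longer a rest point, and one has to ask how the flow is distributed in the long run. The answer is the principal stochastic result of \citet[Theorem 4.6]{MM09}, a paper that we refer to as MM. For patient users in an irreducible network, the flow is recurrent, it stays close to equilibrium on average, and its law converges in total variation to an invariant measure whose concentration can be estimated.

The proof in MM adapts that of \citet[Theorem 2.1]{Im05}. It computes the action of the generator on the relative entropy, estimates the time needed to hit a compact set, checks ellipticity in logarithmic coordinates, and then appeals to the criteria of \citet{Bh78} for recurrence and convergence. Later work has obtained results of the same type for mirror descent \citep{MS18} and for regularised learning in strongly monotone games \citep{LMBB25}; see also \citet{MV16} for imitation under payoff shocks. In the original argument, the bound on time averages is derived after recurrence and plays no part in establishing it. This raises a natural question: \emph{does that bound already contain the rest of the theorem?}

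We show that it does. The bound is strong enough to place any two copies of the process in one fixed compact set at a common deterministic time, each with probability at least $1/3$. One time unit later, their laws overlap by a fixed amount, and this forces the process to forget its initial condition. Recurrence is then a consequence of convergence. As for the bound itself, it takes a few lines once the dynamics are written edge by edge.

The individual tools are known. The relative entropy and the logarithmic coordinates are those of Imhof and MM. Girsanov's theorem is a standard source of overlap estimates \citep[see][]{Ve20}. The passage from overlap to convergence is Doeblin's argument, in a non-uniform version akin to the lower bound method of \citet{LY82}; \citet{Fo26} gives a recent proof in this spirit when an invariant measure is given. Finally, constructing that measure from occupation measures on the closed state space is familiar from the theory of stochastic persistence \citep{Be18}. Our contribution is to see that the time-average bound supplies everything that these arguments need.

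\subsection{Outline}

Section~\ref{sec:prelims} describes the model, and Section~\ref{sec:learning} derives an identity for the relative entropy. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:stochastic}. Section~\ref{sec:discussion}, which is not needed for that proof, applies the same identity to noiseless networks and to strict equilibria.

\subsection{Notational Conventions}

Users are indexed by $i$, routes by $\alpha$ and edges by $r$, and $|\cdot|$ is the Euclidean norm. We write $\mu(f)=\int f\,d\mu$, and $\|\mu-\nu\|=\sup_S|\mu(S)-\nu(S)|$ for the total variation distance between probability measures. The law of the process $X$ started at $x$ is $\prob_x$, its transition probabilities are $T_t(x,S)=\prob_x\{X(t)\in S\}$, and $\mu T_t$ is the law of $X(t)$ when $X(0)$ has law $\mu$.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Networks and Flows}

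Fix a finite directed graph with edge set $\edges$, and finitely many users. User $i$ sends traffic at rate $\rho_i>0$ through a finite set $\act_i$ of at least two routes; the sets $\act_i$ are regarded as disjoint. The \emph{flows} form the polytope
\[
\Delta=\Big\{x: x_{i\alpha}\ge0 \text{ and } \sum\nolimits_{\alpha\in\act_i}x_{i\alpha}=\rho_i\text{ for all }i\Big\},
\]
whose relative interior and boundary we denote by $\inn$ and $\bd(\Delta)$. Let $P_{r\alpha}=1$ if route $\alpha$ uses edge $r$, and $P_{r\alpha}=0$ otherwise. The fraction of the traffic of user $i$ that crosses $r$, and the total \emph{load} on $r$, are then
\[
p_{ir}=\rho_i^{-1}\sum\nolimits_{\alpha\in\act_i}P_{r\alpha}x_{i\alpha}\in[0,1],
\qquad
y_r=\sum\nolimits_i\rho_ip_{ir}=(Px)_r .
\]
The network is \emph{irreducible} if $P$ is injective on the tangent space $Z=\{z:\sum_{\alpha\in\act_i}z_{i\alpha}=0\text{ for all }i\}$ of $\Delta$.

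\subsection{Delays and Equilibrium}

Edge $r$ has a $C^1$ latency function $\phi_r$ with $\phi_r'>0$, so that
\[
m=\min\{\phi_r'(y_r):r\in\edges,\ y\in P(\Delta)\}>0.
\]
The delay along $\alpha\in\act_i$ is $\omega_{i\alpha}(x)=\sum_rP_{r\alpha}\phi_r(y_r)$. A flow $q$ is a \emph{Wardrop equilibrium} if every user employs only routes of minimal delay or, equivalently, if $\langle x-q,\omega(q)\rangle\ge0$ for all $x\in\Delta$. Any minimiser of $\sum_r\int_0^{y_r}\phi_r$ over $\Delta$ has this property, so equilibria exist.

Given such a $q$, we write $p_{ir}^*$ and $y_r^*$ for its fractions and loads. Adding and subtracting $\phi_r(y_r^*)$, we obtain
\begin{equation}
\label{eq:monotone}
L_q(x):=\sum\nolimits_r(y_r-y_r^*)\phi_r(y_r)\ \ge\ m|y-y^*|^2+\langle x-q,\omega(q)\rangle\ \ge\ m|y-y^*|^2 .
\end{equation}

\section{Learning and Entropy}
\label{sec:learning}

\subsection{The Replicator Dynamics}

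Let $\lambda_i>0$ be the learning rate of user $i$. The delay on edge $r$ is perturbed by white noise of constant intensity $\sigma_r\ge0$ (for load-dependent intensities, see Remark~\ref{rem:load}). The stochastic replicator dynamics of MM are
\begin{equation}
\label{eq:SRD}
dX_{i\alpha}=\lambda_iX_{i\alpha}\sum\nolimits_r(P_{r\alpha}-p_{ir})\,(\sigma_r\,dW_r-\phi_r\,dt),
\end{equation}
where $W$ is a standard Wiener process in $\R^{\edges}$ and $p_{ir},\phi_r$ are evaluated at $X(t)$. To recover the route-by-route form used in MM, note that $\sum_rp_{ir}\phi_r$ is the average delay of user $i$, and that $\sum_rP_{r\alpha}\sigma_r\,dW_r$ is the noise along $\alpha$.

The coefficients of \eqref{eq:SRD} are Lipschitz on $\Delta$, so the equation defines a Feller process on this compact set. Each coordinate is its initial value times an exponential, and hence both $\inn$ and $\bd(\Delta)$ are invariant. If $X_{i\alpha}(0)>0$, It\^o's formula gives
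\begin{equation}
\label{eq:log}
\lambda_i^{-1}\,d\log X_{i\alpha}
=\sum\nolimits_r(P_{r\alpha}-p_{ir})(\sigma_r\,dW_r-\phi_r\,dt)
-\frac{\lambda_i}{2}\sum\nolimits_r\sigma_r^2(P_{r\alpha}-p_{ir})^2\,dt .
\end{equation}

\subsection{The Entropy Identity}

The \emph{rate-adjusted relative entropy}
\[
H_q(x)=\sum\nolimits_i\lambda_i^{-1}\sum\nolimits_{\alpha:\,q_{i\alpha}>0}q_{i\alpha}\log(q_{i\alpha}/x_{i\alpha})
\]
is nonnegative, and it tends to $0$ if and only if $x\to q$. The next lemma is an edge-by-edge form of Lemma 4.1 of MM.

\begin{lemma}
\label{lem:entropy}
If $H_q(X(0))<\infty$, then $dH_q(X)=D_q(X)\,dt+\sum_r(y_r-y_r^*)\sigma_r\,dW_r$, where
\begin{equation}
\label{eq:drift}
D_q=-L_q+\frac12\sum\nolimits_{i,r}\lambda_i\rho_i\sigma_r^2\Big[(p_{ir}-p_{ir}^*)^2+p_{ir}^*(1-p_{ir}^*)\Big].
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha\in\act_i$ is drawn with probabilities $q_{i\alpha}/\rho_i$, then $P_{r\alpha}$ is a Bernoulli variable with mean $p_{ir}^*$. Hence $P_{r\alpha}-p_{ir}$ has mean $p_{ir}^*-p_{ir}$, and its second moment is the bracket in \eqref{eq:drift}. Now multiply \eqref{eq:log} by $-q_{i\alpha}$ and sum over $i$ and $\alpha$.
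\end{proof}

\section{The Long-Run Effect of Noise}
\label{sec:stochastic}

Throughout this section, the network is irreducible and $q\in\inn$ is a Wardrop equilibrium. We also take all $\sigma_r>0$; a nondegeneracy assumption of this kind is implicit in MM (see Remark~\ref{rem:noise}).

Following MM, we measure distances from $q$ with the gauge
\[
\Theta(x)=\min\{\theta\ge0:x\in q+\theta(\Delta-q)\},
\]
and we write $B_\theta=\{x\in\Delta:\Theta(x)\le\theta\}$. The function $\Theta$ is continuous, takes values in $[0,1]$, and equals $1$ exactly on $\bd(\Delta)$. The relevant constants are
\[
\rho=\sum\nolimits_i\rho_i,\qquad
\lambda=\rho^{-1}\sum\nolimits_i\rho_i\lambda_i,\qquad
\sigma^2=\sum\nolimits_r\sigma_r^2,\qquad
\kappa=\rho^{-1}\min_{x\in\bd(\Delta)}|P(x-q)|>0 .
\]

\begin{theorem}
\label{thm:main}
Suppose that $\lambda<\lambda_0:=m\rho\kappa^2/\sigma^2$, and set
\[
\theta_*^2=\frac14\Big(\frac{2\lambda_0}{\lambda}-1\Big)^{-1}<\frac14,
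\qquad
a=\rho\sigma^2\Big(\lambda_0-\frac\lambda2\Big).
\]
Then the following hold for every initial condition $x\in\inn$.
\begin{enumerate}
\item[\upshape(i)] For all $t>0$,
\begin{equation}
\label{eq:average}
\ex_x\left[\frac1t\int_0^t\Theta^2(X(s))\,ds\right]\le\theta_*^2+\frac{H_q(x)}{at}.
\end{equation}
\item[\upshape(ii)] There is a unique invariant probability measure $\pi$ on $\inn$. It satisfies $\|T_t(x,\cdot)-\pi\|\to0$ as $t\to\infty$, and $\pi(B_\theta)\ge1-\theta_*^2/\theta^2$ for all $\theta>0$.
\item[\upshape(iii)] $X$ is recurrent: almost surely, it visits every nonempty open subset of $\inn$ at arbitrarily large times.
\end{enumerate}
\end{theorem}

Theorem 4.6 of MM assumes $\lambda<\frac45\lambda_0$ and has $\theta_\lambda^2=\frac14(\lambda_0/\lambda-1)^{-1}$ in place of $\theta_*^2$. Since $\theta_*^2<\theta_\lambda^2/2$, it is contained in the statement above.

Besides Lemma~\ref{lem:entropy}, the proof needs one estimate, which compares the laws of $X(1)$ for all starting points with a single measure.

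\begin{lemma}
\label{lem:spread}
There are a probability measure $\gamma$ on $\inn$, positive on all nonempty open sets, and a continuous function $c:\inn\to(0,\infty)$, such that
\[
T_1(x,S)\ge c(x)\,\gamma(S)^2\qquad\text{for all $x\in\inn$ and all Borel $S\subseteq\inn$.}
\]
\end{lemma}

\begin{proof}
Label one route of each user by $0$. The coordinates $\Psi_{i\alpha}(x)=\lambda_i^{-1}\log(x_{i\alpha}/x_{i0})$, $\alpha\ne0$, define a homeomorphism $\Psi:\inn\to\R^d$, where $d=\dim Z$. By \eqref{eq:log},
\[
d\Psi(X)=b(X)\,dt+A\,dW,
\]
where $b$ is bounded and $A$ is constant. The transpose of $A$ is the matrix of $\diag(\sigma_r)P|_Z$ in the basis $\{e_{i\alpha}-e_{i0}\}$, so it is injective, and $A$ has a right inverse $A^+$. We can therefore absorb both the drift and the starting point into the noise:
\[
\Psi(X(1))=A\Big(W(1)+\int_0^1u(s)\,ds\Big),\qquad u(s)=A^+\big[\Psi(x)+b(X(s))\big].
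\]
Here $|u|\le R(x):=\|A^+\|\,(|\Psi(x)|+\sup|b|)$.

Let $\gamma$ be the law of $\Psi^{-1}(AW(1))$, which charges every nonempty open set because $A$ is onto. By Girsanov's theorem, $X(1)$ has law $\gamma$ under the measure with density $M=\exp(-\int_0^1u\cdot dW-\frac12\int_0^1|u|^2\,ds)$. Moreover, $M^2$ is a density of the same form (with $2u$ for $u$) times $\exp\int_0^1|u|^2\,ds$, so $\ex_x[M^2]\le e^{R(x)^2}$. The Cauchy--Schwarz inequality now gives
\[
\gamma(S)^2=\big(\ex_x[M\,\mathbf 1\{X(1)\in S\}]\big)^2\le e^{R(x)^2}\,T_1(x,S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Time averages.}
Write a flow as $q+\theta(x'-q)$, where $x'\in\bd(\Delta)$ and $\theta$ is its distance $\Theta$ from $q$. Then $|y-y^*|\ge\kappa\rho\theta$ and $|p_{ir}-p_{ir}^*|\le\theta$. Since $p_{ir}^*(1-p_{ir}^*)\le\frac14$, \eqref{eq:monotone} and \eqref{eq:drift} give
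\[
D_q\le-m\kappa^2\rho^2\theta^2+\tfrac12\lambda\rho\sigma^2\big(\theta^2+\tfrac14\big)=-a(\theta^2-\theta_*^2).
\]
The stochastic integral in Lemma~\ref{lem:entropy} has a bounded integrand. Taking expectations and using $H_q(X(t))\ge0$, we obtain \eqref{eq:average}.

\smallskip
\emph{Step 2: Loss of memory.}
Consider the compact set $K=\{\Theta^2\le\frac34\}\subset\inn$, and put $\eps=\frac16\min_Kc>0$. Let $\mu,\nu$ be any probability measures on $\inn$. Since $\Theta\le1$, \eqref{eq:average} and Fatou's lemma yield
\[
\limsup_{t\to\infty}\frac1t\int_0^t\big[\mu T_s(\Theta^2)+\nu T_s(\Theta^2)\big]\,ds\le2\theta_*^2<\frac12 .
\]
The integrand is thus less than $\frac12$ at some time $s$. By Markov's inequality, both $\mu T_s$ and $\nu T_s$ then give mass at least $\frac13$ to $K$. Hence, by Lemma~\ref{lem:spread}, every Borel set $S$ satisfies
\[
\mu T_{s+1}(S)-\nu T_{s+1}(S)
=1-\mu T_{s+1}(S^c)-\nu T_{s+1}(S)
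\le1-2\eps\big[\gamma(S^c)^2+\gamma(S)^2\big]\le1-\eps .
\]
By the Jordan decomposition, $\mu T_{s+1}-\nu T_{s+1}=\delta(\mu'-\nu')$, where $0\le\delta\le1-\eps$ and $\mu',\nu'$ are again probability measures on $\inn$.

Now let $\ell(\mu,\nu)=\limsup_{t\to\infty}\|\mu T_t-\nu T_t\|$, and let $\ell^*\le1$ be its supremum over all such pairs. We have just shown that $\ell(\mu,\nu)=\delta\,\ell(\mu',\nu')\le(1-\eps)\ell^*$. As $\eps$ does not depend on the pair, $\ell^*\le(1-\eps)\ell^*$, that is, $\ell^*=0$.

\smallskip
\emph{Step 3: The invariant measure.}
For a Feller process on a compact metric space, the averages $t^{-1}\int_0^tT_s(x,\cdot)\,ds$ have a weak limit point $\bar\pi$ as $t\to\infty$, and $\bar\pi$ is invariant (the Krylov--Bogoliubov theorem). Applying this on $\Delta$, we get $\bar\pi(\Theta^2)\le\theta_*^2<1$ from \eqref{eq:average}, so $\bar\pi(\inn)>0$. Both $\inn$ and its complement are invariant sets, and hence $\pi=\bar\pi(\,\cdot\mid\inn)$ is an invariant probability measure.

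Step 2 with $\nu=\pi$ shows that $\|\mu T_t-\pi\|\to0$ for every $\mu$ on $\inn$, which gives convergence and uniqueness. Letting $t\to\infty$ in \eqref{eq:average}, we find $\pi(\Theta^2)\le\theta_*^2$, and Markov's inequality completes the proof of (ii).

\smallskip
\emph{Step 4: Recurrence.}
Let $U\subseteq\inn$ be open and nonempty. By Lemma~\ref{lem:spread}, $\pi(U)=\pi T_1(U)\ge\pi(c)\gamma(U)^2>0$. If $G$ is the event that $X(n)\in U$ for infinitely many integers $n$, then $\prob_\xi(G)\ge\lim_nT_n(\xi,U)=\pi(U)$ for \emph{every} $\xi\in\inn$. The Markov property and L\'evy's zero-one law now give, almost surely,
\[
\mathbf 1_G=\lim_n\prob_x\big(G\mid X(s),\,s\le n\big)=\lim_n\prob_{X(n)}(G)\ge\pi(U)>0 .
\]
Thus $\prob_x(G)=1$, and (iii) follows by letting $U$ run through a countable base.
\end{proof}

\begin{remark}[Nondegeneracy]
\label{rem:noise}
Positivity of the $\sigma_r$ was used only to make $\diag(\sigma_r)P$ injective on $Z$. This weaker condition therefore suffices, and it is exactly what the ellipticity step of MM requires. Some such condition is necessary: if there is no noise at $q$, then $q$ is a rest point and (iii) fails.
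\end{remark}

\begin{remark}[Load-Dependent Noise]
\label{rem:load}
MM observe that the intensities may be bounded functions of the loads, with $\sigma^2=\sum_r\sup\sigma_r^2$. Lemma~\ref{lem:entropy} and Step 1 then apply unchanged to any solution of \eqref{eq:SRD}.

Parts (ii) and (iii) presuppose a well-posed and nondegenerate equation, so suppose that the $\sigma_r$ are Lipschitz and positive. Only Lemma~\ref{lem:spread} needs another justification. The process $\Psi(X)$ is now a uniformly elliptic diffusion in $\R^d$ with bounded Lipschitz coefficients. For such a diffusion, the transition density at time $1$ is classically bounded below by $C^{-1}e^{-C|v-v'|^2}$ for some $C>0$ \citep{Ar68,MPZ21}. Since $|v-v'|^2\le2|v|^2+2|v'|^2$, the lemma holds with $c(x)$ proportional to $e^{-2C|\Psi(x)|^2}$ and with $\gamma$ the image under $\Psi^{-1}$ of a Gaussian measure. The theorem follows as before.
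\end{remark}

\section{Discussion}
\label{sec:discussion}

Lemma~\ref{lem:entropy} also gives quick access to the convergence and stability theorems that accompany the recurrence theorem in MM. In this section, the network need not be irreducible.

\paragraph{Noiseless Networks.}
The following is Theorem 3.2 of MM. The proof is the usual argument of \citet{Op67}, with entropy in place of distance \citep[cf.][]{ABB04}.

\begin{proposition}
If all $\sigma_r=0$, every interior solution $x(t)$ of \eqref{eq:SRD} converges to a Wardrop equilibrium.
\end{proposition}

\begin{proof}
For every equilibrium $q$, we have $\dot H_q=-L_q\le0$. Fixing one such $q$, we get $\int_0^\infty L_q\,dt<\infty$, so $x(t_n)\to q'$ for some $t_n\to\infty$ and some $q'$ with $L_q(q')=0$. By \eqref{eq:monotone}, $\omega(q')=\omega(q)$ and $\langle q'-q,\omega(q)\rangle=0$, so $q'$ is itself an equilibrium. Then $H_{q'}(x(t))$ is nonincreasing and tends to $0$ along $t_n$, whence $x(t)\to q'$.
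\end{proof}

\paragraph{Strict Equilibria.}
Suppose that $q=\sum_i\rho_ie_{i0}$ is \emph{strict}, meaning that $g_i=\min_{\alpha\ne0}\{\omega_{i\alpha}(q)-\omega_{i0}(q)\}>0$ for all $i$. The first assertion below is Theorem 4.3 of MM.

\begin{proposition}
\label{prop:strict}
For every neighbourhood $U$ of $q$, the probability that $X$ remains in $U$ and converges to $q$ tends to $1$ as $x\to q$. If $\lambda_i\sigma^2\le g_i$ for all $i$, then $X(t)\to q$ almost surely whenever $H_q(x)<\infty$.
\end{proposition}

\begin{proof}
Put $\eta_i=1-x_{i0}/\rho_i$. Then $p_{ir}^*\in\{0,1\}$, $|p_{ir}-p_{ir}^*|\le\eta_i$, and $L_q\ge\sum_i\rho_ig_i\eta_i$ by \eqref{eq:monotone}. Hence $D_q\le-\frac12\sum_i\rho_ig_i\eta_i$ wherever $\lambda_i\sigma^2\eta_i\le g_i$ for all $i$. Choose $h>0$ so small that $\{H_q\le h\}$ lies in this region and in $U$, and let $\tau$ be the first time that $H_q(X)\ge h$.

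The process $H_q(X(t\wedge\tau))$ is a nonnegative supermartingale, so it converges and $\prob_x\{\tau<\infty\}\le H_q(x)/h$. The bound on $D_q$ also gives $\int_0^\tau\sum_i\eta_i\,dt<\infty$ almost surely. On $\{\tau=\infty\}$, the limit of $H_q(X)$ must therefore be $0$. If $\lambda_i\sigma^2\le g_i$ for all $i$, the bound on $D_q$ holds everywhere and no stopping is needed.
\end{proof}

\paragraph{Individual and Average Patience.}
Theorem 4.4 and Corollary 4.5 of MM assert finite hitting times and almost sure convergence under the averaged condition $\lambda\sigma^2<\rho^{-1}\sum_i\rho_ig_i$. For several users, this condition is not sufficient, which is why Proposition~\ref{prop:strict} imposes one condition per user.

To see this, take two users with $\rho_i=\lambda_i=1$ on disjoint pairs of parallel edges. Let the latencies be $(y,40+y)$ for the first user and $(y,2+y)$ for the second, and let all $\sigma_r=2$. The averaged condition reads $16<20$. However, by \eqref{eq:log}, $\log(X_{20}/X_{21})$ has drift $6X_{20}-1$ and a constant diffusion coefficient. If $0<X_{20}(0)<\frac1{12}$, comparison with a Brownian motion of drift $-\frac12$ shows that $X_{20}$ stays below $\frac1{12}$ forever with positive probability. No such difficulty arises in Theorem~\ref{thm:main}, where the average rate $\lambda$ enters only through the identity $\sum_{i,r}\lambda_i\rho_i\sigma_r^2=\lambda\rho\sigma^2$.

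\end{document}
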